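\documentclass{article}

\usepackage{enumerate, amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{conjecture}{Conjecture}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The exact maximum number of copies of a graph\\ in graphs with fixed edge density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be any graph whose components have at least three vertices. We describe the graphs with $n$ vertices and $e$ edges that contain the most copies of $H$, for edge densities bounded away from 0 and 1. After deleting a bounded number of vertices, each of them is a three-step threshold graph, apart from a pendant matching that is possible only for an explicit class of graphs $H$. We also prove a linear stability theorem. For trees without twin leaves we give an explicit list of candidates. For the 4-edge path the maximum is attained by one of three graphs, and often by neither the quasi-star nor the quasi-clique. This answers a question of Nagy in the negative.
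\end{abstract}

\section{Introduction}

This paper is about the exact, rather than the asymptotic, maximum number of copies of a fixed graph $H$ in a graph with $n$ vertices and $e$ edges. The model for such a result is the solution for the 2-edge path.

\begin{definition}
Write $e=\binom a2+i$ with $0\le i<a$. The quasi-clique $C_n^e$ consists of an $a$-clique, a vertex joined to $i$ vertices of this clique, and isolated vertices. The quasi-star $S_n^e$ is the complement of $C_n^{\binom n2-e}$.
\end{definition}

\begin{theorem} {\bf (Ahlswede and Katona, 1978, \cite{ak})}
Among graphs with $n$ vertices and $e$ edges, the number of 2-edge paths is maximized by $C_n^e$ or by $S_n^e$.
\end{theorem}

Later work on other graphs $H$ has concentrated on the leading term. Alon \cite{alon} showed that the quasi-clique is asymptotically best if $H$ is spanned by disjoint edges and cycles. Gerbner, Nagy, Patk\'os and Vizer \cite{gnpv} showed the same for every $H$ at densities close to 1. The first longer path for which the two constructions compete was treated by Nagy.

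\begin{theorem} {\bf (Nagy, 2016, \cite{nagy})}
At a fixed edge density $c$, the number of 4-edge paths is asymptotically maximized by the quasi-star if $c\le c_0$ and by the quasi-clique if $c\ge c_0$, where $c_0\approx 0.0865$.
\end{theorem}

There are theorems of the same form for all stars, by Reiher and Wagner \cite{rw}, and for all paths with an even number of edges, by Yang and Zeng \cite{yz}. Nagy asked whether his theorem holds exactly, and whether it holds asymptotically for every $H$. Day and Sarkar \cite{ds} described the first question as out of reach. They answered the second in the negative, as did Blekherman and Patel \cite{bp}, using the following graphs.

\begin{definition}
A \emph{four-class graph} has vertex classes $R,Y,B,Z$, some possibly empty. The set $R\cup Y$ is a clique, $R$ is completely joined to $B$, and there are no other edges. It is a \emph{three-step graph} if $Z=\emptyset$.
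\end{definition}

\begin{conjecture} {\bf (Day and Sarkar, 2019, \cite{ds})}
For every $H$ and every edge density, the number of copies of $H$ is asymptotically maximized by three-step graphs.
\end{conjecture}

Blekherman and Patel proved that threshold graphs are asymptotically sufficient. Zeng \cite{zeng} showed that three-step graphs give the right leading constant as the density tends to 0. None of these asymptotic results identifies the graphs that attain the maximum.

We describe those graphs, for every $H$ whose components have at least three vertices (Theorem \ref{main}). This reduces the exact maximum to an optimization over boundedly many integers. The conjecture above follows along the way, but the main work lies below the leading term. In Section 3 we make the description explicit for a class of trees that includes all paths with at least three edges, and we settle Nagy's first question.

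Several ideas are borrowed. The first move in Lemma \ref{chain} is due to Kelmans \cite{kel}, and was applied to this problem in \cite{bp}. Using convexity along area-preserving deformations of a step function goes back to \cite{nagy}, and a reduction to the diagrams of Lemma \ref{lshape}, or to special cases of them, for paths appears in \cite{yz}. We follow the stability method of Simonovits \cite{sim}. Lemma \ref{types} plays the role of the strictness conditions of Liu, Pikhurko, Sharifzadeh and Staden \cite{lpss}.

\section{Proof of the main result}

\begin{notation}
Throughout, $H$ has $v$ vertices and each of its components has at least three vertices. A \emph{copy} is an injective homomorphism from $H$, and $N(G)$ is the number of copies in $G$. Let $M(n,e)$ be the maximum of $N(G)$ over graphs with $n$ vertices and $e$ edges, and call the graphs attaining it \emph{extremal}. Let $\dist(G)$ be the least number of pairs that must be changed to make $G$ a three-step graph.

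Two leaves with a common neighbour are \emph{twin leaves}. We call $H$ \emph{exceptional} if it has at least two leaves, but neither twin leaves nor a vertex of degree 2.
\end{notation}

\begin{theorem}\label{main}
For every $\varepsilon>0$ there are $\kappa,K>0$, depending only on $H$ and $\varepsilon$, with the following properties. Let $G$ have $n$ vertices and $e$ edges, where $\varepsilon\le 2e/n^2\le1-\varepsilon$.
\begin{enumerate}[(a)]
\item $N(G)\le M(n,e)-\kappa\dist(G)\,n^{v-2}+Kn^{v-1}$.
\item If $G$ is extremal, then there is a set $X$ of at most $K$ vertices such that one of the following holds. Either $G-X$ is a three-step graph, or $H$ is exceptional and $G-X$ consists of a clique, an independent set and a matching between them.
\end{enumerate}
\end{theorem}

\begin{corollary}
In this range, $M(n,e)$ is the largest value of finitely many fixed polynomials in a bounded number of integer variables, taken over the values that give $n$ vertices and $e$ edges. In particular, for fixed $H$ and $\varepsilon$ it can be computed in time polynomial in $n$.
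\end{corollary}

\begin{proof}
Sort the vertices outside $X$ by their class and their neighbourhood in $X$. Sort the matching edges by the sorts of their ends. Once $G[X]$ is given, $N(G)$ is a polynomial in the sizes of these groups.
\end{proof}

We argue with sequences of graphs with $n\to\infty$, and pass to subsequences freely. Thus bounded quantities converge, and unbounded ones tend to infinity. Constants may depend on $H$ and on the sequence, and $\kappa$ denotes a positive constant that may change from line to line. By the usual blow-up argument, $M(n,e)/n^v$ has a limit $M^*(c)$ as $2e/n^2\to c$, and $M^*$ is continuous and nondecreasing.

\begin{definition}
A \emph{diagram} is a symmetric subset $W$ of $[0,1]^2$ that is a finite union of rectangles $[0,x]\times[0,w]$. Its area is $|W|$, and $t(W)$ is the homomorphism density of $H$ in it. It is \emph{L-shaped} if for some $0\le r\le a\le a'\le1$
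$$W=\{\min(x,w)\le r\}\cup\{\min(x,w)\le a,\ \max(x,w)\le a'\}.$$
The graph $W_n$ on $\{1,\dots,n\}$ has the edges $ij$ with $i\ne j$ and $(i/n,j/n)\in W$.
\end{definition}

The boundary of $W$ meets $O(n)$ squares of the $n\times n$ grid. Hence $e(W_n)=|W|n^2/2+O(n)$ and $N(W_n)=t(W)n^v+O(n^{v-1})$, uniformly in $W$. In particular $t(W)\le M^*(|W|)$.

\begin{lemma}\label{chain}
Every graph $G$ starts a chain of graphs on its vertex set with the following properties. Consecutive members differ in $O(n)$ pairs. Every member has $e(G)+O(n)$ edges and at least $N(G)-O(n^{v-1})$ copies. The last member is isomorphic to $W_n$ for an L-shaped $W$.
\end{lemma}

\begin{proof}
For two vertices $x,x'$, let $P$ be the set of other vertices adjacent to $x$ but not to $x'$, and define $P'$ symmetrically. If both sets are nonempty, replace the edges $xw$ with $w\in P$ by the edges $x'w$. Copies using no edge from $x$ to $P$ survive. A copy that uses such an edge, but no edge from $x'$ to $P'$, becomes a new copy when $x$ and $x'$ are exchanged. So $N$ drops by $O(|P||P'|n^{v-4})$.

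The sum of the squared degrees grows by $2|P||P'|$ and never exceeds $n^3$. The process therefore stops, with total loss $O(n^{v-1})$. Now the neighbourhoods are nested, so after ordering by degree the graph is $W_n$ for some diagram $W$.

Let $a$ be maximal with $(a,a)\in W$. The part of $W$ in $[0,a]\times(a,1]$ is a staircase with outer corners $(x_1,w_1),\dots,(x_k,w_k)$, where the $x_i$ increase and the $w_i$ decrease. Put $x_0=0$, $w_0=1$ and $x_{k+1}=w_{k+1}=a$. Call corner $i$ free if $x_i<a$ and $w_i<1$.

For a free corner, remove the rectangle $(x_{i-1},x_i]\times(w_{i+1},w_i]$ and its mirror image. All points of $I=(x_{i-1},x_{i+1}]$ now have the same neighbourhood, and so do all points of $I'=(w_{i+1},w_{i-1}]$. Put the rectangle back inside $I\times I'$, with the same lower left corner, its first side divided by $s$ and its second side multiplied by $s$. Put back the mirror image too. The area is unchanged.

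Classify homomorphisms by the intervals that receive the vertices of $H$. A vertex in $I$ with a neighbour in $I'$ contributes a factor $1/s$, and a vertex in $I'$ with a neighbour in $I$ contributes a factor $s$. So the new density has the form
\begin{equation}\label{posy}
\sum_{j\in\mathbb Z}\alpha_js^j,\qquad \alpha_j\ge0,
\end{equation}
which is convex in $\log s$. We can thus move $s$ continuously in one direction, without decreasing $t(W)$, until one side of the rectangle fills $I$ or $I'$. This reduces the number of free corners. A diagram with no free corner is L-shaped, and the graphs $W_n$ met on the way complete the chain.
\end{proof}

\begin{lemma}\label{lshape}
If $W$ is L-shaped and $t(W)=M^*(|W|)$, then $r=a$, $a=a'$ or $a'=1$. In each case $W$ is the diagram of a three-step graph.
\end{lemma}

\begin{proof}
Suppose that $r<a<a'<1$. Put $a_s=r+(a-r)/s$ and $a'_s=a+(a'-a)s$. For $s$ slightly above 1, replace $(r,a]\times(a,a']$ by $(r,a_s]\times(a,a'_s]$, and do the same in the mirror image. The area is unchanged, and the density $P(s)$ has the form (\ref{posy}). It is strictly convex in $\log s$: a term with $j\ne0$ arises by sending one vertex of degree at least 2 to $(a,a'_s]$ and all others to $(r,a]$.

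The L-shaped diagram $W(s)$ with parameters $r,a_s,a'_s$ exists for $s$ on both sides of 1, and has area $|W|-(a-a_s)^2$. Thus the smooth function $t(W(s))$ has a maximum at $s=1$. For $s>1$ the two deformations differ only in the square $(a_s,a]^2$, so $P(s)=t(W(s))+O((s-1)^2)$. Hence $P'(1)=0$, and $P(s)>P(1)$ for $s>1$, a contradiction.
\end{proof}

A three-step graph with class proportions $m=(m_R,m_Y,m_B)=(r,y,b)$ has limiting edge density $c(m)=(r+y)^2+2rb$. Its limiting density of copies is
\begin{equation}\label{F}
F(m)=\sum_{S}b^{|S|}\,r^{|\Gamma(S)|}\,(r+y)^{v-|S|-|\Gamma(S)|},
\end{equation}
where $S$ runs over the independent sets of $H$ and $\Gamma(S)$ is the neighbourhood of $S$. Call $m$ \emph{optimal} if $0<c(m)<1$ and $F(m)=M^*(c(m))$.

Fix an optimal $m$. Then $b>0$, and we are in one of two cases: \emph{Case I}, where $r>0$, or \emph{Case II}, where $r=0$ and $y>0$. A class is \emph{large} if its proportion is positive. Let $A$ be the class $R$ in Case I and the class $Y$ in Case II.

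\begin{definition}
The \emph{profile} $p$ of a vertex lists the fraction $p_C$ of each large class $C$ to which it is adjacent. Put $|p|=\sum m_Cp_C$. The letters $R,Y,B$ also denote the profiles $(1,1,1)$, $(1,1,0)$, $(1,0,0)$, restricted to the large classes. If $y=0$, the last two coincide and we use only $B$.

In a three-step graph with proportions $m$, a new vertex of profile $p$ lies in $(\psi(p)+o(1))n^{v-1}$ copies. An edge between two new vertices of profiles $p$ and $q$ lies in $(D(p,q)+o(1))n^{v-2}$ copies. Put
$$\Phi(p)=\psi(p)-\lambda|p|,$$
where $\lambda$ is chosen so that $\Phi(A)=\Phi(B)$.
\end{definition}

Both $\psi$ and $D$ are polynomials with nonnegative coefficients, and
$$\partial\Phi/\partial p_C=m_C\,(D(p,C)-\lambda).$$
In particular $\Phi$ is convex in each coordinate. It is also supermodular, that is, $\Phi(p)+\Phi(q)\le\Phi(p\vee q)+\Phi(p\wedge q)$. The asymptotic counts above remain valid if $o(n^2)$ pairs of the three-step graph are changed.

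\begin{lemma}\label{types}
The maximum points of $\Phi$ are among $R,Y,B$, and include all large classes. Call them admissible. For admissible $C,C'$ we have $D(C,C')>\lambda$ if these classes are joined in a three-step graph, and $D(C,C')<\lambda$ otherwise.

In Case I, $H$ has an induced 2-edge path. In Case II, $R$ is admissible only if $H$ has twin leaves.
\end{lemma}

\begin{proof}
Give $\delta n$ vertices of a large class $C$ the profile $p$, and restore the number of edges by moving $O(\delta n)$ vertices between $A$ and $B$. The density of copies changes by $\delta(\Phi(p)-\Phi(C))+O(\delta^2)$. So every large class maximizes $\Phi$. In particular $D(B,B)\le\lambda$.

\medskip
{\it Case I.} For a clique on $k\ge3$ vertices, (\ref{F}) equals $(r+y)^k+kr^{k-1}b$, which is less than $c^{k/2}$ by Bernoulli's inequality. If $H$ were a union of cliques, the quasi-clique would therefore beat $m$. So $H$ has an induced 2-edge path. Send its middle to the new vertex, its ends to any large classes $C,C'$, and the rest of $H$ to $R$. This shows that $\psi$ contains a monomial $p_Cp_{C'}p_R^j$ for all $C,C'$. Hence $\Phi$ is strictly convex in $p_R$, and in every coordinate when $p_R=1$.

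Next we show that $\Phi(B)>0$. Otherwise $\Phi(B)=\Phi(0)=0$. The partial derivatives of $F-\lambda c/2$ at $m$ are the values $\Phi(C)$, so they all vanish. The curve
$$m(s)=(r/s,\ r+y-r/s,\ bs)$$
keeps $c$ constant. By (\ref{F}), $F(m(s))$ has the form (\ref{posy}) with a nonconstant term, and its derivative at 1 is zero. So $F(m(s))\ge F(m)+\kappa(1-s)^2$ near $s=1$.

Take $s$ slightly below 1, so that the total mass is less than 1. If $y>0$, adding isolated vertices to $m(s)$ contradicts optimality. If $y=0$, the middle coordinate $h=r-r/s$ is negative, and we use instead $m'=(r/s,0,bs+h)$, of edge density $c-h^2$. The classes $Y$ and $B$ differ only by the edges inside $Y$, so
$$F(m(s))=F(m')+\tfrac12D(B,B)h^2+O(|h|^3).$$
This is the Taylor expansion of a polynomial, so it holds for negative $h$ as well. Moving mass $O(h^2)$ from $B$ to $R$ in $m'$ restores the edge density and adds $\frac12\lambda h^2+O(|h|^3)$ to $F$. As $D(B,B)\le\lambda$, we again contradict optimality.

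Now let $p$ maximize $\Phi$. If $p_R<1$, then $\Phi(p\wedge B)<\Phi(B)$, by convexity and $\Phi(0)<\Phi(B)$. Supermodularity gives $\Phi(p)<\Phi(p\vee B)$, which is impossible. So $p_R=1$, and strict convexity puts $p$ at a vertex of the cube. If $y>0$, the monomial containing $p_Yp_B$ gives $\Phi(1,0,1)+\Phi(Y)<\Phi(R)+\Phi(B)$, which excludes $(1,0,1)$.

Finally, a strictly convex function has nonzero derivative at an endpoint where it is maximal. This gives the inequalities for $D$.

\medskip
{\it Case II.} Profiles are pairs $(p_Y,p_B)$. We have $\lambda=vy^{v-2}$ and $D(B,B)=0$. Also $D(Y,B)=\ell y^{v-2}<\lambda$, where $\ell$ is the number of leaves of $H$. The function $\Phi$ is strictly convex in $p_Y$. So maximum points have $p_Y\in\{0,1\}$, and $D(Y,Y)>\lambda$. By monotonicity the same inequality holds for $D(R,Y)$ and $D(R,R)$.

A profile $(0,p_B)$ with $p_B>0$ is not a maximum point. Indeed, if $\ell=0$ then $\psi$ does not depend on $p_B$. If $\ell>0$ then $\psi$ has a monomial divisible by $p_Yp_B$, so $\Phi(0,p_B)+\Phi(Y)<\Phi(1,p_B)+\Phi(B)$.

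The convex function $\Phi(1,\cdot)$ has negative slope at 0, so its only other possible maximum point is 1. If 1 is a maximum point, then the slope there is positive, that is, $D(R,B)>\lambda$. The function is then nonlinear, which requires twin leaves.
\end{proof}

\begin{lemma}\label{clean}
Let $m$ be optimal, and let $G$ differ in $o(n^2)$ pairs from a three-step graph with proportions $m+o(1)$. Then there is a three-step graph $T$ with proportions $m+o(1)$, whose nonempty classes are admissible, such that
$$N(G)\le M(n,e(G))-\kappa\,|G\triangle T|\,n^{v-2}+O(n^{v-1}).$$
\end{lemma}

\begin{proof}
We may start from a partition into large classes only. Fix a small $\gamma>0$. A vertex is good if its profile is within $\gamma$ of an admissible one, and we then put it in that class. The other vertices are bad and keep their class. Only $o(n)$ vertices are bad or change class. Let $T$ be the three-step graph on the new partition, and put $L(G)=N(G)-\lambda n^{v-2}e(G)$.

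Give the bad vertices, one at a time, their neighbourhoods in $T$. At each step the current profile of the vertex is at least $\gamma/2$ away from all maximum points of $\Phi$. So $L$ grows by at least $\kappa_\gamma n^{v-1}$, while fewer than $n$ pairs change.

Now every vertex lies in at most $2\gamma n$ wrong pairs. Correct these one at a time. A pair between $C$ and $C'$ accounts for $(D(C,C')+O(\gamma))n^{v-2}$ copies. By Lemma \ref{types}, if $\gamma$ is small, each correction increases $L$ by at least $\kappa n^{v-2}$. Altogether
$$L(T)\ge L(G)+\kappa|G\triangle T|n^{v-2}.$$

It remains to restore the number of edges. Moving a vertex between $A$ and $B$ changes it by $\Theta(n)$ and changes $L$ by $o(n^{v-1})$. After $O(|G\triangle T|/n)$ moves it is $e(G)+O(n)$. Adding or deleting the last $O(n)$ edges costs $O(n^{v-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
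Consider a sequence with $N(G)\ge M(n,e)-o(n^v)$. We claim that $\dist(G)=o(n^2)$. Take the chains of Lemma \ref{chain}. Their final diagrams converge to a diagram satisfying the hypothesis of Lemma \ref{lshape}, so their last members have $\dist=o(n^2)$.

Choose $\zeta\to0$ with $\zeta n\to\infty$ so slowly that two things hold. The last members have $\dist\le\zeta n^2$, and all members are within $\zeta n^v$ of the maximum for their own number of edges. If the claim fails, some member has $\dist=(1+o(1))\sqrt\zeta\,n^2$. The three-step graphs nearest to these members have optimal limiting proportions. By Lemma \ref{clean}, these members are $\Omega(\sqrt\zeta\,n^v)$ below the maximum, a contradiction.

Suppose now that for every $j$ some graph violates (a) with constants $1/j$ and $j$. These graphs have $n\to\infty$ and $N(G)\ge M(n,e)-o(n^v)$. By the claim, Lemma \ref{clean} applies to them, and gives a contradiction.
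\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
It suffices to find a bounded set $X$ along a subsequence of any sequence of extremal graphs. By (a) and Lemma \ref{clean} there are $m$ and $T$ with $|G\triangle T|=O(n)$.

The pairs in $G\triangle T$ are \emph{defects}, and $d(x)$ is the number of defects at $x$. A defect is \emph{outside} a set if both of its ends are. A \emph{cell}, such as $RB$ or $YY$, is the set of pairs between two given classes or inside one class.

For a pair $f$, let $g(f)n^{v-3}$ be the number of copies using $f$ in $G+f$. Let $g_0(P)$ be the corresponding quantity in $T$ for a pair in the cell $P$. Adding another edge raises $g(f)$ by $O(1)$ if that edge meets $f$, and by $O(1/n)$ otherwise. So for some constant $K_1$,
\begin{equation}\label{lip}
|g(xw)-g_0(P)|\le K_1(d(x)+d(w)+1)\qquad(xw\in P).
\end{equation}
Exchanging an edge for a non-edge cannot increase $N$. So there is a number $\mu$ such that
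\begin{equation}\label{mu}
g(f)\ge\mu\ \text{ for all edges }f,\qquad g(f)\le\mu+O(1)\ \text{ for all non-edges }f.
\end{equation}

We will repeatedly use the following observation. Adding a set $S$ of non-edges ($\sigma=1$), or deleting a set $S$ of edges ($\sigma=-1$), changes $N$ by at least
$$\sigma n^{v-3}\sum_{f\in S}g(f).$$
A copy that uses several pairs of $S$ is omitted from this sum when $\sigma=1$, and is counted repeatedly when $\sigma=-1$. Call $S$ a \emph{strong star} if it is a star and any two of its pairs lie together in $\Omega(n^{v-3})$ copies in $G\cup S$. For a strong star with $t\ge2$ pairs, the change exceeds the bound above by $\Omega(t^2n^{v-3})$.

Fix a small $\gamma>0$. The set $X_0=\{x:d(x)\ge\gamma n\}$ is bounded. By Lemma \ref{types}, (\ref{lip}) and (\ref{mu}), either all defects outside $X_0$ are added edges or all are deleted edges. Put $\sigma=1$ or $\sigma=-1$ accordingly, and put $\xi(f)=\sigma(g(f)-g_0(P))$ for $f\in P$.

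We call the situation \emph{degenerate} if we are in Case II, $\sigma=1$, and $H$ has neither twin leaves nor a vertex of degree 2.

\medskip
{\it The nondegenerate situation.} We claim that there are $\delta,\kappa>0$, independent of $\gamma$, such that every set $S$ of $t\le\delta n$ defects in one cell $P$ outside $X_0$ satisfies
\begin{equation}\label{star}
\sum_{f\in S}\xi(f)\ge\kappa t^2-O(t).
\end{equation}
To prove this, undo $S$ and create instead a strong star of $t$ defects outside $X_0$, with its leaves in a large class. We choose the cell $P'$ of the star as follows.
\begin{itemize}
\item In Case I, let $P'=P$. The star is strong, since we can place an induced 2-edge path of $H$ on two of its pairs and the rest of $H$ in $R$.
\item In Case II with $\sigma=1$, let $P'=YB$. Put the centre in $B$ if $H$ has a vertex of degree 2, and in $Y$ otherwise, using twin leaves.
\item In Case II with $P=RB$, let $P'=P$ and put the centre in $R$. Here $H$ has twin leaves, since $R\ne\emptyset$.
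\item In Case II with $P\in\{RR,RY,YY\}$, let $P'=YY$.
\end{itemize}
In Case II the rest of $H$ is placed in $Y$. The neighbourhoods in $T$ are nested, so $\sigma g_0(P')\ge\sigma g_0(P)-O(1)$. All but $O(1)$ of the defects meeting a pair of the star have sign $\sigma$, so that pair has $\sigma g\ge\sigma g_0(P')-O(1)$. The two changes together therefore increase $N$ by at least
$$\Big(\kappa t^2-O(t)-\sum_{f\in S}\xi(f)\Big)n^{v-3}.$$
Extremality gives (\ref{star}).

Let $X\supseteq X_0$ be bounded, and let $\Delta\le\gamma n$ be the maximum degree of the graph of defects outside $X$. By (\ref{lip}) and (\ref{star}), any set $S$ as above that lies outside $X$ has $t\le2K_1\Delta/\kappa+O(1)$. For small $\gamma$ this bound is below $\delta n/2$. Hence there are only $O(\Delta+1)$ defects outside $X$. If $\Delta$ is bounded, we add their ends to $X$ and are done.

Suppose that $\Delta\to\infty$. There are a vertex $x$ and a class $C$ with $t\ge\Delta/3$ defects $xw$ outside $X$, where $w\in C$. Let $P$ be their cell. The sum of $d(w)$ over these $w$ is $O(\Delta)$. By (\ref{star}) and averaging, one of them has $\xi(xw)-K_1d(w)\ge\kappa t-O(1)$.

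Let $w'\in C\setminus X$ with $w'\ne x$. Apart from their defects, $w$ and $w'$ are interchangeable. The defects at $w$ contribute at most $K_1d(w)$ to $\xi(xw)$, and those at $w'$ lower $\xi(xw')$ by at most $O(1)$. Thus
$$\xi(xw')\ge\kappa\Delta/3-O(1).$$
There are two possibilities.

If some such pair $xw'$ is not a defect, then by (\ref{mu}) every defect in $P$ has $\xi\ge\kappa\Delta/3-O(1)$. By (\ref{lip}), each of them has an end with $d=\Omega(\Delta)$. There are $O(1)$ such vertices outside $X$. After adding them to $X$, the cell $P$ has no defect outside $X$.

Otherwise $\Delta/3\le|C|\le\Delta+O(1)$. So $C$ is not large, and $C=R$. Add to $X$ the $O(1)$ vertices with at least $\Delta/4$ defects outside $X$. The new value of $\Delta$ is at most $3|R|/4$, so this second possibility never occurs again.

There are at most six cells. After at most seven rounds $\Delta$ is bounded, and we obtain $G-X=T-X$.

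\medskip
{\it The degenerate situation.} Here $R=\emptyset$. Put $D_*=D(Y,B)$. If $\lim\mu/n>D_*$, then for small $\gamma$ there is no added defect outside $X_0$, and we are done by the above. So assume that $\mu\le(D_*+o(1))n$.

If $p_Y>0$ and $q_Y=1$, then $D(p,q)>D_*$, because the first vertex can also represent a non-leaf. By (\ref{mu}), a vertex with $\Omega(n)$ neighbours in $Y$ is adjacent to every vertex with $|Y|-o(n)$ neighbours in $Y$. So each vertex has either $o(n)$ or $|Y|-o(n)$ neighbours in $Y$, and the vertices of the second kind form a clique. Take this clique as $Y$ and the rest as $B$, which moves $O(1)$ vertices. All defects are now added edges that meet $B$. Let $t=O(n)$ be their number.

If $p_Y=0$, then $D(p,q)\le D_*$. Indeed, in a copy counted by $D(p,q)$, every vertex of $H$ placed in $B$ has degree at most 2, so it is a leaf. As there are no twin leaves, the vertex of profile $p$ also has degree at most 2, so it too is a leaf. The other $v-2$ vertices must then lie in $Y$.

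Hence every defect has $g\le(D_*+o(1))n$. If $t\ge\alpha n$ for a small fixed $\alpha>0$, replace $\alpha n$ defects by edges from one vertex of $B$ to $Y$. The copies in which that vertex is a leaf make up for the loss, up to $o(n^{v-1})$, and there are $\Omega(n^{v-1})$ further copies. Therefore $t=o(n)$.

We may assume that $t\to\infty$. If $H$ has a leaf, then $D_*>0=D(B,B)$, so by (\ref{mu}) all defects lie in $YB$. Let $k\ge3$ be the least degree of a non-leaf of $H$.

\medskip
{\it Case a: $H$ has at most one leaf.} Call a copy heavy if it places a non-leaf in $B$. The number of other copies depends only on $|Y|$ and $t$. A star of $t$ edges from one vertex of $B$ to $Y$ would give $(\eta+o(1))t^kn^{v-1-k}$ heavy copies, for a constant $\eta>0$. In $G$, the number of heavy copies with only one vertex in $B$ is at most
$$\Big(\eta\sum_{w\in B}d_Y(w)^k+o(t^k)\Big)n^{v-1-k},$$
where $d_Y(w)$ is the number of neighbours of $w$ in $Y$.

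Consider the copies that place in $B$ a non-leaf $u$ and another vertex $u'$. Let $U$ consist of $u$ and $k$ of its neighbours, including $u'$ if possible. There are $O(t^k)$ ways to place $U$. If $u'$ or one of its neighbours is outside $U$, that vertex has only $O(t)=o(n)$ possible images. Otherwise $uu'$ is a defect inside $B$, so $H$ has no leaves and $U$ contains a triangle of defects. There are $O(t^{3/2})$ such triangles, and hence only $O(t^{k-1/2})$ ways to place $U$. In either case we get $o(t^kn^{v-1-k})$ copies.

By extremality, some $w^*\in B$ has $d_Y(w^*)=(1-o(1))t$. A defect avoiding $w^*$ then lies in $o(t^{k-1}n^{v-1-k})$ heavy copies. Replacing it by a new edge from $w^*$ to $Y$ would create $\Omega(t^{k-1}n^{v-1-k})$ heavy copies. So all defects contain $w^*$, and we take $X=\{w^*\}$.

\medskip
{\it Case b: $H$ is exceptional.} We count copies in units of $n^{v-4}$. Put $h(d)=d^{k-1}n^{3-k}$, and let $\Delta=d(w^*)$ be the largest degree in $B$. Fix $x_0\in Y$ and $w_0\in B$ with no defects. For a defect $f=xw$ with $w\in B$, let $V(f)$ count the copies through $f$. Let $V_f$ count the copies through $x_0w_0$ in $G-f+x_0w_0$. We claim that
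\begin{equation}\label{pend}
V(f)\le V_f+O(h(d(w)))+(d(x)-1)\,O(h(\Delta)/n)-\kappa\,(d(x)+d(w)-2).
\end{equation}
The second term on the right bounds the copies through $f$ in which $w$ is a non-leaf. The third bounds those in which $w$ is a leaf and another defect $xw'$ is used, so that $w'$ is a non-leaf. Exchanging $x,w$ with $x_0,w_0$ turns the remaining copies into copies through $x_0w_0$ that use no defect at $x$ or $w$. Finally, each defect other than $f$ at $x$ or $w$ lies in $\Omega(1)$ units of copies together with $x_0w_0$, since $H$ has two leaves. This proves (\ref{pend}).

Replacing $f$ by $x_0w_0$ or by $x_0w^*$ cannot help. So $V(f)\ge V_f$, and if $\Delta\ge k$ then also
$$V(f)\ge V_f+\kappa h(\Delta)-O(\Delta).$$
Let $E'$ be the set of defects that meet another defect, and let $f=xw\in E'$.

If $h(\Delta)/\Delta\to\infty$, the second bound and (\ref{pend}) give $h(d(w))=\Omega(h(\Delta))$. If $h(\Delta)=O(\Delta)$, the third term in (\ref{pend}) is $o(d(x)-1)$, and the first bound gives $h(d(w))=\Omega(d(w))$. Since $h(d)/d$ is proportional to $d^{k-2}$, in both cases
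$$d(w)=\Omega(\Delta)\qquad\text{and}\qquad h(\Delta)=\Omega(\Delta).$$

Suppose that $|E'|\ge s=K_2\Delta$ for a large constant $K_2$. Replace $s$ members of $E'$ by edges from $w_0$ to vertices of $Y$ without defects. Let $V\ge V_f$ count the copies through $x_0w_0$ in $G+x_0w_0$. By (\ref{pend}) we lose at most $s(V+O(h(\Delta)))$, and we gain at least $s(V-O(s)+\kappa h(s))$. Here $h(s)=K_2^{k-1}h(\Delta)$ and $s=O(K_2h(\Delta))$, so the gain is larger if $K_2$ is large.

Hence $|E'|=O(\Delta)$, and the edges of $E'$ have only $O(1)$ ends in $B$. Let $X$ be the set of these ends. The defects outside $X$ form a matching between $Y$ and $B$.
\end{proof}

\section{Trees and the 4-edge path}

For many trees the vertices of $X$ can be described as well. The next theorem covers every path with at least three edges.

\begin{theorem}\label{tree}
Let $H$ be a tree with at least four vertices and no twin leaves, and let $\varepsilon>0$. If $n$ is large and $\varepsilon\le2e/n^2\le1-\varepsilon$, then every extremal graph has one of the following forms.
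\begin{enumerate}[(i)]
\item A four-class graph together with one more vertex, whose neighbourhood is an initial segment of a list of the vertices of $R$, then $Y$, then $B$.
\item A four-class graph with a triangle deleted inside $Y$, or with $Y=\emptyset$ and a triangle added inside $B$.
\end{enumerate}
\end{theorem}

\begin{proof}
We keep the notation of the previous proof. The second vertex of a longest path in $H$ has degree 2 and is adjacent to a leaf. So $G-X=T-X$ for a bounded set $X$, and each class of $T$ is large or empty. Enlarging $X$, we may assume the following for every $x\in X$ and every large class $C$. Either $x$ is adjacent to all of $C\setminus X$, or to none of it, or $x$ \emph{splits} $C$, meaning that it has unboundedly many neighbours and non-neighbours there.

In Case II no vertex $x$ has neighbours in $B\setminus X$. To see this, consider a copy through such an edge that uses no other vertex of $X$. It has one leaf in $B$ and, as there are no twin leaves, its other $v-2$ vertices lie in $Y$. So the edge has $g\le g_0(YB)+O(1)$. Replacing a large constant number of these edges by a strong star in $YB$ would increase $N$. In Case II we now rename $B$ as $Z$. In both cases $Z$ also denotes the zero profile.

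Order the large classes and $Z$ as $R,Y,B,Z$. For every profile $p$,
\begin{equation}\label{mono}
D(p,C)>D(p,C')\quad\text{if $C$ precedes $C'$.}
\end{equation}
Indeed, put a leaf with a neighbour of degree 2 on the vertex of profile $p$, and that neighbour on the second vertex. Put the next vertex in a large class joined to $C$ but not to $C'$, and the rest of $H$ in $A$.

By (\ref{mu}) and (\ref{mono}), a vertex with a neighbour in $C\setminus X$ is adjacent to all earlier classes outside $X$. So every vertex either splits exactly one class, or has the profile of a large class or of $Z$. Put the vertices of the second kind into these classes, and let $T^*$ be the resulting four-class graph. It differs from $G$ on its vertex set in only boundedly many pairs. From now on these pairs are the defects.

Suppose that $x$ splits $C$. Then all pairs from $x$ to $C\setminus X$ have $g=\mu+O(1)$. Stars formed by these pairs are strong: use a vertex of degree 2 if $C=A$, and any 2-edge path otherwise. If two vertices split classes, we could move a large constant number of edges from one to the other and increase $N$. So at most one vertex splits a class.

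By (\ref{mu}) and (\ref{mono}), added defects can lie only in $ZA$, in $YB$, or in $BB$ when $Y=\emptyset$. Deleted defects can lie only in $RB$ or $YY$. Each of these cells, if nonempty, is unbounded and contains strong stars with leaves in a large class. A cell containing a defect therefore has both edges and non-edges, so $g=\mu+O(1)$ on it. By (\ref{mono}), two such cells have no class in common.

Suppose first that $x$ splits a class $C$. Then there is no defect. Otherwise we could create a strong star of large constant size in the cell of that defect, and compensate at $x$, increasing $N$. By (\ref{mu}) and (\ref{mono}), $x$ is adjacent to all classes before $C$ and to no class after $C$. This is form (i).

Suppose now that no vertex splits a class. Let the cell $P$ contain $t_P$ defects, of sign $\sigma_P$, and let $g_P$ be its value of $g$ in $T^*$. Expand $N(G)-N(T^*)$ by inclusion and exclusion over sets of defects. As $H$ has no triangle, only single defects and adjacent pairs contribute more than $O(n^{v-4})$.

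An adjacent pair contributes $(\omega+o(1))n^{v-3}$, where $\omega\ge0$ depends only on the cell and on the class of the common vertex. Let $\omega_P>0$ be the largest value of $\omega$ in $P$. It is attained by stars with leaves in a large class, because a pair in $ZA$ with common vertex in $A$ has $\omega=0$. Thus
$$\frac{N(G)-N(T^*)}{n^{v-3}}\le\sum_P\left(\sigma_Pt_Pg_P+\omega_P\binom{t_P}2\right)+o(1).$$
For any bounded values of the $t_P$, the right side is attained by one star in each cell. It is strictly convex in the $t_P$. If two of them were positive, changing both by one while keeping $\sum\sigma_Pt_P$ fixed would increase $N$ in one of the two directions.

So all defects lie in one cell, and any two of them are adjacent, with $\omega=\omega_P$. They form a star with leaves in a large class, which gives (i), or a triangle, which gives (ii).
\end{proof}

\begin{definition}
Let $J_a$ be the graph on $n$ vertices in which $a$ vertices, the \emph{hubs}, are adjacent to everything, and there are no other edges. Suppose that $e(J_a)=e+t$ with $0\le t\le a(n-a)$. The graph $Q(a)$ is obtained from $J_a$ by deleting all edges at $\lfloor t/a\rfloor$ non-hubs, and deleting the remaining $t-a\lfloor t/a\rfloor$ edges at one more non-hub. For the least $a$ with $e(J_a)\ge e$, put $Q_n^e=Q(a)$ and $t(n,e)=t$.
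\end{definition}

For this least $a$ we have $0\le t(n,e)<n-a$. The quasi-star $S_n^e$ arises from the same $J_a$ by deleting $t(n,e)$ edges between one hub and the non-hubs.

\begin{theorem}\label{p4}
Let $H$ be the 4-edge path, let $\varepsilon>0$, and let $n$ be large. If $\varepsilon\le2e/n^2\le1-\varepsilon$, then
$$M(n,e)=\max\big(N(C_n^e),\,N(S_n^e),\,N(Q_n^e)\big).$$
If also $2e/n^2\le c_0-\varepsilon$ and $2\le t(n,e)\le n/3$, then neither the quasi-clique nor the quasi-star is extremal.
\end{theorem}

\begin{proof}
We first find the optimal $m$. With $q=r+y$, formula (\ref{F}) reads
$$F=q^5+2brq^3+3br^2q^2+3b^2r^2q+3b^2r^3+b^3r^2.$$
For fixed $c$ we have $b=1-q$ and $dr/dq=-y/b$. Differentiating gives
$$dF/dq=y\,\big(3q^2y-rb(3r+2b)\big).$$
The bracket is strictly increasing in $q$. So an optimal $m$ has $y=0$ or $r=0$.

For $y=0$ we have $c=1-b^2$ and $F=r^2(1+2b-b^2-b^3)$. Hence
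$$c^5-F^2=r^4b^2\,(3+6b-2b^2-6b^3-2b^4).$$
The last factor is concave, positive at $0$ and $0.95$, and negative at 1. Its root $b_0$ in $(0,1)$ gives Nagy's constant $c_0=1-b_0^2$. So in Case I we have $y=0$, $r<1/20$ and $c<1/10$.

Apply the proof of Theorem \ref{tree}. A triangle in (ii) can be replaced by a 3-edge star in the same cell without changing $N$, since a path cannot use all three edges of either. So we may assume form (i). In Case II the only classes are $Y$ and $Z$, and $G=C_n^e$.

In Case I the classes are $R$, $B$ and a bounded class $Z$. Put $a=|R|$. If $w_jn^j$ walks of length $j$ start at a vertex, then its value of $\psi$ is $2w_4+2w_1w_3+w_2^2$. The triple $(w_1,w_2,w_3)$ equals $(r,r,rc)$ on $B$ and $(1,c,r(c+b))$ on $R$.

Put $\alpha=1+2c$ and $\alpha'=r(2+r)$, so that $\alpha'<\alpha$. A vertex with $\tau n$ neighbours, all in $R$, has
\begin{equation}\label{leaf}
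\psi=2r(c+b)\tau+\alpha\tau^2.
\end{equation}
A vertex adjacent to all of $R$ and to $\tau n$ vertices of $B$ has
\begin{equation}\label{hub}
\psi=\psi(B)+4r(c+r)\tau+\alpha'\tau^2.
\end{equation}
It follows that $\lambda=4r(c+r)+\alpha'b$ and $\Phi(B)=r^2(1-5r+r^2)>\frac34r^2$.

Two adjacent edges of $RB$ lie together in $(2\alpha+o(1))n^2$ copies if they meet in $B$, and in $(2\alpha'+o(1))n^2$ copies if they meet in $R$. No copy uses three edges of a star. We conclude:
\begin{itemize}
\item[$(*)$] For $2\le j\le a$, deleting $j$ edges of $RB$ at one vertex of $B$ leaves strictly more copies than deleting $j$ such edges at one hub.
\end{itemize}

Let $x$ be the extra vertex in (i). Suppose that $G$ is neither $S_n^e$ nor of the form $Q(a')$. Then $Z\ne\emptyset$, and $x$ has $i\ge1$ neighbours and $j\ge2$ non-neighbours in $B$. By $(*)$, applied with $x$ as an additional hub, $j>a$.

If $i\le a$, then by (\ref{hub}) an edge from $x$ to $B$ has
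$$\lim g/n\le4r(c+r)+2\alpha'r<r.$$
By (\ref{leaf}), a non-edge in $ZR$ has $\lim g/n=2r(c+b)>2r$. This contradicts (\ref{mu}), so $i>a$.

Two changes are now available. We can isolate a vertex of $B$ that is not adjacent to $x$, and add $a$ edges from $x$ to $B$. Or we can move a vertex of $Z$ to $B$, and delete $a$ edges from $x$ to $B$. By (\ref{hub}) the two changes in $N$ sum to $(2\alpha'r^2+o(1))n^4>0$, a contradiction.

It remains to show that if $G=Q(a)$, then $a$ is least possible. Here $t=e(J_a)-e=O(n)$. Put $\tau=\lim t/n$. By (\ref{leaf}),
\begin{equation}\label{Q}
N(Q(a))=N(J_a)-\big(\tau\psi(B)/r+\theta+o(1)\big)n^4,\qquad 0\le\theta\le\alpha r^2/4,
\end{equation}
where $\theta$ comes from the partly deleted vertex. Passing from $J_a$ to $J_{a-1}$ removes $n-a$ edges and $(\lambda b+o(1))n^4$ copies. So if $a$ is not least, then
$$N(Q(a-1))-N(Q(a))\ge\big(b\,\Phi(B)/r-\alpha r^2/4-o(1)\big)n^4>0.$$
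This proves the formula for $M(n,e)$.

Now let $c<c_0$, so that the quasi-clique is not extremal. If $2\le t(n,e)\le a$, then $N(Q_n^e)>N(S_n^e)$ by $(*)$. If $a<t(n,e)\le n/3$, then $r\le\tau\le1/3$. By (\ref{hub}), the quasi-star has $(\tau D(R,B)-\alpha'\tau^2+o(1))n^4$ fewer copies than $J_a$. By (\ref{leaf}), $\psi(B)/r=D(R,B)-\alpha r$. So (\ref{Q}) gives
$$\frac{N(Q_n^e)-N(S_n^e)}{n^4}\ge\alpha r\tau-\frac{\alpha r^2}4-\alpha'\tau^2-o(1)\ge\Big(\frac34-\frac{2.05}3\Big)r\tau-o(1)>0.\qedhere$$
\end{proof}

\section{Remarks and open questions}

By Theorem \ref{p4}, the answer to Nagy's first question is negative for at least about a third of the values of $e$ near any density below $c_0$. The same example shows that the set $X$ is needed.

\begin{remark}
The constant $K$ in Theorem \ref{main}(b) cannot be chosen independently of $\varepsilon$.
\end{remark}

\begin{proof}
Take the 4-edge path, a small density $c$, and $t(n,e)=\lfloor n/3\rfloor$. Then $Q_n^e$ is extremal and has about $2/(3c)$ isolated vertices. A three-step graph with an isolated vertex is a clique together with isolated vertices. Deleting boundedly many vertices from $Q_n^e$ cannot produce such a graph, so $X$ must contain all the isolated vertices.
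\end{proof}

The matching in Theorem \ref{main}(b) has a simple explanation. Let $H$ be $K_4$ with a pendant edge at each vertex. Attach $t$ edges to a clique of linear size, where $t\to\infty$ and $t=o(\sqrt n)$. The copies that use more than one new edge number $\Theta(t^2n^4)$ if these edges form a matching, but only $\Theta(t^4n^3)$ if they form a star centred outside the clique.

Our arguments rely on compactness. They give no explicit constants, and they do not cover densities tending to 0 or 1. We end with three questions.

\begin{question}
For which $H$ does a description by boundedly many parameters persist when $e=o(n^2)$? In particular, does the formula of Theorem \ref{p4} hold whenever $e/n$ is large?
\end{question}

\begin{question}
What are the extremal graphs when $H$ has a single-edge component?
\end{question}

Some change is needed here. When $H$ consists of two disjoint edges, the extremal graphs are nearly regular.

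\begin{question}
Does Theorem \ref{main} have an analogue for uniform hypergraphs? Is even the asymptotic maximum always attained with finitely many vertex classes?
\end{question}

\end{document}
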